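\documentclass[11pt]{amsart}
\usepackage{amssymb, latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[On elementwise conjugacy]{On elementwise conjugacy into quasiconvex subgroups of hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If each element of a subgroup $K$ of a hyperbolic group is conjugate into a quasiconvex
subgroup $H$, then so is a finite index subgroup of $K$. This is a theorem of Minasyan and,
independently, of Bogopolski and Bux. We give a short proof, which consists of one estimate for
Gromov products and one passage to a convergent subsequence.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ and $K$ be subgroups of a group $G$. One says that $K$ is {\it elementwise conjugate
into}~$H$ if for each $k\in K$ there is $x\in G$ with $x^{-1}kx\in H$, and that $K$ is
{\it conjugate into}~$H$ if the same $x$ serves for all $k$.

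In~\cite{BB1}, Bogopolski and Bux showed that non-conjugate quasiconvex subgroups of a
torsion-free hyperbolic $\mathcal{QVH}$-group have non-conjugate images in some finite quotient.
They derived this from their main theorem, which compares the two notions above.
The purpose of this note is to simplify its proof.

\medskip

{\bf Theorem A.} (see Theorem~\ref{main})
{\it Suppose that a subgroup $K$ of a hyperbolic group $G$ is elementwise conjugate into a
quasiconvex subgroup $H$ of $G$. Then some subgroup of finite index in $K$ is conjugate into $H$.}

\medskip

Here $G$ may have torsion, and $K$ need not be finitely generated. We know of the following
earlier proofs.

\begin{enumerate}
\item[(1)] As noted in~\cite{BB2}, the statement is contained in an older theorem of
Minasyan~\cite[Theorem~1]{Min}. His argument relies on the finiteness of width of quasiconvex
subgroups~\cite{GMRS}, on a counting lemma for double cosets, and on Ol'shanskii's lemma that
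suitable products of large powers are quasi-geodesic.

\smallskip

\item[(2)] Bogopolski and Bux~\cite[Section~7]{BB1} fix $b\in K$ of infinite order and study the
conjugates of $ab^n$ for $a\in K$ and large $n$. They bring these conjugates to a normal form,
show that the corresponding paths stay near geodesics, and apply the pigeonhole principle along a
power of $b$. This covers $K$ by finitely many cosets, and a lemma of B.H.~Neumann finishes the
proof. Their extension to relatively hyperbolic groups~\cite{BB2} has the same plan, with a case
analysis in a geodesic hexagon.

\smallskip

\item[(3)] Hull, Minasyan and Osin~\cite[Corollary~5.8]{HMO} prove a version for actions with
loxodromic WPD elements, again by means of elements $b^na$; see also~\cite[Theorem~5.1]{AH}.
\end{enumerate}

Our argument involves neither large powers nor quasi-geodesics. Let $B_r$ be the ball of radius
$r$ in $G$. If $g$ is conjugate into $H$, then $g\in B_rHB_r$, where $r$ is controlled by the
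amount of cancellation in the product $g\cdot g$ (Lemma~\ref{key}). If one set $B_rHB_r$ contains
$K$, then Neumann's lemma applies. Otherwise, a sequence in $K$ that leaves all these sets
accumulates at a boundary point fixed by $K$. Then $K$ is virtually cyclic, and for such groups
the theorem is obvious.

\medskip

{\bf Remark.}
(1) The use of Neumann's lemma is taken from~\cite{BB1}. Lemma~\ref{key} is a coarse form of a
familiar fact about free groups: a cyclically reduced word that is conjugate into $H$ labels a
loop in the core graph of $H$, see~\cite{St}. It is also close in spirit to Bowditch's dynamical
quasiconvexity~\cite{Bow}. The idea of making an element almost cyclically reduced by
multiplying it by a short element appears in the work of Delzant, Guichard, Labourie and
Mozes~\cite{DGLM}, and has a precursor for linear groups in~\cite{AMS}. What we contribute is the
short proof of Lemma~\ref{key} and the deduction of Theorem~A from it.

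(2) Unlike~\cite{BB2}, we do not estimate the length of the conjugating element.

\medskip

Section~2 lists the textbook facts that we use, and Section~3 contains the whole proof of
Theorem~A. The remaining two sections are supplements. In Section~4 we recover Minasyan's
stronger statement by the same method. In Section~5 we recall the short proofs of the two
classical theorems quoted in Section~2, so that the reader can see that no difficulty has been
moved into them.

\section{Gromov products and the boundary}

Throughout, $G$ is a hyperbolic group with a fixed finite generating set, $\Gamma$ is its Cayley
graph, and $d$ is the left-invariant path metric on $\Gamma$. For $g,u,v\in G$ we put
$$|g|=d(1,g),\qquad B_r=\{g\in G\,:\,|g|\leqslant r\},\qquad
(u,v)=\tfrac12\bigl(|u|+|v|-d(u,v)\bigr).$$
The sets $B_r$ are finite and closed under inversion, and the Gromov product $(u,v)$ is
nonnegative. By hyperbolicity (see~\cite[Chapter~2]{GH}), there is $\delta\geqslant 0$ such that,
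for all $u,v,w\in G$ and every geodesic $[u,v]$,
\begin{align}
(u,w)&\geqslant \min\{(u,v),(v,w)\}-\delta,\tag{2.1}\\
(u,v)&\geqslant d(1,[u,v])-\delta.\tag{2.2}
\end{align}

A subset $Y\subseteq G$ is {\it $\epsilon$-quasiconvex} if all geodesics between points of $Y$
stay within distance $\epsilon$ of $Y$, and {\it quasiconvex} if this holds for some
$\epsilon\geqslant 0$. Left cosets of an $\epsilon$-quasiconvex subgroup are
$\epsilon$-quasiconvex.

We need three basic properties of the Gromov boundary $\partial G$ and of the action of $G$
on~it (see~\cite[Chapter~III.H, Section~3]{BH}). Here $u_n,v_n,a\in G$ and $\xi,\eta\in\partial G$.

\begin{enumerate}
\item[(B1)] If $|u_n|\to\infty$, then a subsequence of $(u_n)$ converges to a point of $\partial G$.
\item[(B2)] If $u_n\to\xi$, then $au_n\to a\xi$ and $u_na\to\xi$.
\item[(B3)] If $u_n\to\xi$, $v_n\to\eta$, and $\xi\neq\eta$, then the products $(u_n,v_n)$ are bounded.
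\end{enumerate}

Finally, we quote two classical results. Finite groups count as virtually cyclic.

\begin{thm}\label{stab} {\rm (see~\cite[Chapter~8, Theorem~30]{GH})}
A subgroup of $G$ that fixes a point of $\partial G$ is virtually cyclic.
\end{thm}

\begin{thm}\label{Neumann} {\rm (B.H.~Neumann~\cite[Lemma~4.1]{Neu})}
If a group is a union of finitely many right cosets of subgroups, then at least one of these
subgroups has finite index.
\end{thm}

\section{Elementwise conjugacy into a quasiconvex subgroup}

\begin{lem}\label{key}
Let $H$ be an $\epsilon$-quasiconvex subgroup of $G$. If $g\in G$ is conjugate into~$H$, then
$g\in B_rHB_r$, where $r=2(g,g^{-1})+4\delta+\epsilon$.
\end{lem}

{\it Proof.} Let $x$ be a shortest element with $x^{-1}gx\in H$. All elements of $xH$ conjugate
$g$ into $H$, so $d(1,xH)=|x|$. The points $gx$ and $g^{-1}x$ lie in $xH$. Hence
$|g^{\pm1}x|\geqslant |x|=d(g^{\pm1},g^{\pm1}x)$, that is,
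$$(g,gx)\geqslant |g|/2\qquad\text{and}\qquad (g^{-1}x,g^{-1})\geqslant |g|/2.$$
Since $xH$ is $\epsilon$-quasiconvex, (2.2) gives
$$(gx,g^{-1}x)\geqslant |x|-\epsilon-\delta.$$
Applying (2.1) twice, along the chain $g,\ gx,\ g^{-1}x,\ g^{-1}$, we obtain
$$(g,g^{-1})\geqslant \min\{\,|g|/2,\ |x|-\epsilon-\delta\,\}-2\delta.$$
Thus $|g|\leqslant r$ or $|x|\leqslant r$. In the first case $g\in B_r\subseteq B_rHB_r$, and in
the second case $g\in xHx^{-1}\subseteq B_rHB_r$. \hfill $\Box$

\begin{thm}\label{main}
Suppose that a subgroup $K$ of a hyperbolic group $G$ is elementwise conjugate into a
quasiconvex subgroup $H$ of $G$. Then some subgroup of finite index in $K$ is conjugate into $H$.
\end{thm}

{\it Proof.} Consider the increasing family of sets $X_r=B_rHB_r$.

\smallskip

{\bf Case 1.} {\it $K\subseteq X_n$ for some $n\in\mathbb{N}$.}

Then $K$ is the union of the finitely many sets $K\cap uHv$ with $u,v\in B_n$. As
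$uHv=(uHu^{-1})uv$, each of these sets is empty or a right coset of $K\cap uHu^{-1}$. By
Theorem~\ref{Neumann}, one of the subgroups $K\cap uHu^{-1}$ has finite index in $K$, as required.

\smallskip

{\bf Case 2.} {\it For every $n\in\mathbb{N}$ there is $k_n\in K\setminus X_n$.}

The condition $k_n\notin X_n$ is inherited by subsequences, and it implies $|k_n^{\pm1}|>n$.
By~(B1), we may therefore assume that $k_n\to\xi$ and $k_n^{-1}\to\eta$ for some
$\xi,\eta\in\partial G$.

We claim that $a\xi=\eta$ for every $a\in K$. Put $g_n=ak_n\in K$. By (B2), we have $g_n\to a\xi$
and $g_n^{-1}=k_n^{-1}a^{-1}\to\eta$. If $a\xi\neq\eta$, then the products $(g_n,g_n^{-1})$ are
bounded by (B3). Each $g_n$ is conjugate into $H$, so by Lemma~\ref{key} a single set $X_r$
contains all $g_n$. Then $k_n=a^{-1}g_n\in X_{r+|a|}$, which is false for $n\geqslant r+|a|$.
This proves the claim.

For $a=1$ the claim says that $\xi=\eta$. Hence $K$ fixes $\xi$, and by Theorem~\ref{stab} some
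cyclic subgroup $\langle b\rangle$ has finite index in $K$. Since $b$ is conjugate into $H$, so is
$\langle b\rangle$. \hfill $\Box$

\section{Passing to powers}

In Minasyan's theorem, only a power of each element has to be conjugate into the target, and
there may be several targets. To cover this, we adjust Lemma~\ref{key} with the help of a
standard local-to-global argument.

\begin{lem}\label{powers}
The conclusion of Lemma~\ref{key} holds, with the same $r$, whenever $g^m$ is conjugate into $H$
for some $m\geqslant 1$.
\end{lem}

{\it Proof.} We may assume that $|g|>r$. Let $x$ be a shortest element with $x^{-1}g^mx\in H$, and
put $\ell_i=|g^ix|$ for $i\in\mathbb{Z}$. Then $\ell_i\geqslant\ell_0$ by the choice of $x$, and
$$2(g,g^ix)=|g|+\ell_i-\ell_{i-1},\qquad 2(g^ix,g^{-1})=|g|+\ell_i-\ell_{i+1}.$$
No $i$ satisfies $\ell_i\geqslant\max\{\ell_{i-1},\ell_{i+1}\}$, since otherwise (2.1) would give
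$(g,g^{-1})\geqslant |g|/2-\delta$, contrary to $|g|>r$. By induction,
$\ell_0\leqslant\ell_1\leqslant\ell_2\leqslant\dots$ and
$\ell_0\leqslant\ell_{-1}\leqslant\ell_{-2}\leqslant\dots$. Therefore
$$(g,g^px)\geqslant |g|/2\quad\text{and}\quad (g^{-q}x,g^{-1})\geqslant |g|/2
\quad\text{for all } p,q\geqslant 1.$$
Each coset $Y=g^ixH$ satisfies $g^mY=Y$, so it contains $g^px$ and $g^{-q}x$ for some
$p,q\geqslant 1$. As in Lemma~\ref{key}, the chain $g,\ g^px,\ g^{-q}x,\ g^{-1}$ yields
$$(g,g^{-1})\geqslant\min\{\,|g|/2,\ d(1,Y)-\epsilon-\delta\,\}-2\delta,$$
whence $d(1,Y)\leqslant r$. Choose $u\in gxH\cap B_r$ and $v\in xH\cap B_r$. Then $gvH=uH$, and so
$g\in uHv^{-1}\subseteq B_rHB_r$. \hfill $\Box$

\begin{thm} {\rm (Minasyan~\cite[Theorem~1]{Min})}
Let $H_1,\dots,H_s$ be quasiconvex subgroups of $G$, and let $K\leqslant G$. If each element of
$K$ has a positive power that is conjugate into one of the $H_j$, then some subgroup of finite
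index in $K$ is conjugate into one of the $H_j$.
\end{thm}

{\it Proof.} Repeat the proof of Theorem~\ref{main} with $X_r=B_r(H_1\cup\dots\cup H_s)B_r$ and
with Lemma~\ref{powers} in place of Lemma~\ref{key}. In the last sentence, replace $b$ by a
positive power that is conjugate into some $H_j$. \hfill $\Box$

\section{Appendix: The two quoted theorems}

Both arguments below are standard.

\medskip

{\it Proof of Theorem~\ref{stab}.} Let $K$ be an infinite subgroup fixing $\xi\in\partial G$, and
let $p_0,p_1,\dots$ be the vertices of a geodesic ray ending at $\xi$. Two geodesic rays with the
same end are, after a shift of the parameter, eventually within a distance $D$ that depends only
on $\Gamma$, see~\cite[Chapter~III.H, Lemma~3.3]{BH}. So for each $a\in K$ we can choose
$\beta(a)\in\mathbb{Z}$ with
$$d(ap_t,\,p_{t+\beta(a)})\leqslant D\quad\text{for all large } t.$$
Any finite subset of $\beta^{-1}(j)$ lies in $p_{t+j}B_Dp_t^{-1}$ for large $t$, so the fibres of
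$\beta$ have at most $|B_D|$ elements. In particular, there is $b\in K$ with $|\beta(b)|>3D$.
By the triangle inequality, $|\beta(ba)-\beta(b)-\beta(a)|\leqslant 3D$ for all $a\in K$. Thus the
sequence of integers $\beta(b^na)$, $n\in\mathbb{Z}$, is strictly monotone, with steps smaller
than $2|\beta(b)|$. Hence every coset $\langle b\rangle a$ meets the finite set
$\{c\in K: |\beta(c)|\leqslant 2|\beta(b)|\}$, and $\langle b\rangle$ has finite index in $K$.
\hfill $\Box$

\medskip

{\it Proof of Theorem~\ref{Neumann}.} Let a group $K$ be covered by finitely many right cosets of
subgroups $K_1,\dots,K_t$. We use induction on $t$, the case $t=1$ being clear. If $K_t$ has
infinite index, then one of its right cosets does not occur in the covering, and so is covered by
finitely many right cosets of $K_1,\dots,K_{t-1}$. By right translation, the same is true of every
right coset of $K_t$, and therefore of $K$. Now the induction hypothesis applies. \hfill $\Box$

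\begin{thebibliography}{99}

\bibitem{AH} C. Abbott, M. Hull, {\it Random walks and quasi-convexity in acylindrically
hyperbolic groups}, arXiv:1909.10876.

\bibitem{AMS} H. Abels, G.A. Margulis, G.A. Soifer, {\it Semigroups containing proximal linear
maps}, Israel J. Math., {\bf 91} (1995), 1--30.

\bibitem{BB1} O. Bogopolski, K.-U. Bux, {\it On subgroup conjugacy separability of hyperbolic
$\mathcal{QVH}$-groups}, arXiv:1602.03229.

\bibitem{BB2} O. Bogopolski, K.-U. Bux, {\it From local to global conjugacy of subgroups of
relatively hyperbolic groups}, arXiv:1605.01795.

\bibitem{Bow} B.H. Bowditch, {\it Convergence groups and configuration spaces}, in: Geometric
group theory down under, de Gruyter, 1999, 23--54.

\bibitem{BH} M.R. Bridson, A. Haefliger, {\it Metric spaces of non-positive curvature},
Springer, 1999.

\bibitem{DGLM} T. Delzant, O. Guichard, F. Labourie, S. Mozes, {\it Well displacing
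representations and orbit maps}, arXiv:0704.3499.

\bibitem{GH} \'E. Ghys, P. de la Harpe (eds.), {\it Sur les groupes hyperboliques d'apr\`es
Mikhael Gromov}, Progress in Mathematics, {\bf 83}, Birkh\"auser, 1990.

\bibitem{GMRS} R. Gitik, M. Mitra, E. Rips, M. Sageev, {\it Widths of subgroups}, Trans. Amer.
Math. Soc., {\bf 350} (1998), 321--329.

\bibitem{HMO} M. Hull, A. Minasyan, D. Osin, {\it Subgroup mixing and random walks in groups
acting on hyperbolic spaces}, arXiv:2407.16069.

\bibitem{Min} A. Minasyan, {\it Some properties of subsets of hyperbolic groups}, Comm. Algebra,
{\bf 33} (2005), 909--935; arXiv:math/0404473.

\bibitem{Neu} B.H. Neumann, {\it Groups covered by permutable subsets}, J. London Math. Soc.,
{\bf 29} (1954), 236--248.

\bibitem{St} J.R. Stallings, {\it Topology of finite graphs}, Invent. Math., {\bf 71} (1983),
551--565.

\end{thebibliography}

\end{document}
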